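\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Optimal Weak-Type Estimates for Rough Maximal Operators with Mixed Homogeneity in the Plane\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 42B25; Secondary 42B20, 52C30. \emph{Key words and phrases}. Rough maximal operator, mixed homogeneity, weak type $(1,1)$, tangency counting, lifted maximal operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
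\maketitle

\begin{abstract}
Let $M^\Omega$ be the rough maximal operator on $\R^2$ associated with the dilations $(t^{a_1}x_1,t^{a_2}x_2)$, where $a_1,a_2>0$ and $a_1\ne a_2$. We determine the exact size condition on $\Omega$ for its weak type $(1,1)$: the condition $\Omega\in L\log\log L(\mathbb S^1)$ is sufficient, and no larger Orlicz class is. The proof combines a stopping time on the space of orbits with a count of their tangencies. As applications, we show that $L\log\log L$ is also the optimal class for the lifted operator with a positive exponent, and we extend the Seeger--Tao--Wright inequality from a single curve to integrable kernels vanishing near the axes.
\end{abstract}

\tableofcontents

\section{Introduction}

Rough maximal operators come from singular integrals with homogeneous kernels, and the main question about them concerns their behavior on $L^1$. Let $a\in[1,\infty)$ and $\delta_tx:=(tx_1,t^ax_2)$. Up to a change of parameter and an exchange of coordinates, these are all the planar dilations of Fabes and Rivi\`ere \cite{FR}. For $x\ne0$, define $\rho(x)$ by $\delta_{1/\rho(x)}x\in\mathbb S^1$. We extend each $\Omega\in L^1(\mathbb S^1)$ by $\Omega(\delta_tx)=\Omega(x)$. The \emph{rough maximal operator} is
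\[
M^\Omega f(x):=\sup_{r>0}\frac1{r^{1+a}}\int_{\rho(y)<r}|\Omega(y)||f(x-y)|\,dy .
\]

For $a=1$, Stein \cite[p.\,83]{St} asked whether $M^\Omega$ is always of weak type $(1,1)$. Christ \cite{C} proved this for $\Omega\in L^q$, $q>1$, and Christ and Rubio de Francia \cite{CR} for $\Omega\in L\log L$, in every dimension. Chen and Ji \cite{CJ} gave a sufficient condition involving Hausdorff content. In the following theorem, (i) and a counterexample in $L^1$ are due to Chen, Ji and Wang \cite{CJW}, and (ii) is due to Sun; see \cite[Section 1]{ZJ}.

\begin{letteredtheorem}
Let $a=1$.
\begin{enumerate}
\item[\rm(i)] If $\Omega\in L(\log L)^{1/2}(\mathbb S^1)$, then $M^\Omega$ is of weak type $(1,1)$.
\item[\rm(ii)] There is an $\Omega$, lying in $L(\log\log L)^\beta(\mathbb S^1)$ for every $\beta<1$, for which it is not.
\end{enumerate}
\end{letteredtheorem}

Thus the problem is now to find the right size condition. For $a>1$, the endpoint theory of general rough kernels has rested on $L\log L$; see Tao \cite{T} and Sato \cite{Sa}. The same condition is assumed by Yang, Yuan and Zhao \cite{YYZ} in their endpoint estimate for lifted rough maximal operators.

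In this article we solve the problem for every $a>1$. Write
\[
[\Omega]:=1+\int_{\mathbb S^1}|\Omega|\log\log(e^e+|\Omega|)\,d\sigma ,
\]
so that $\Omega\in L\log\log L(\mathbb S^1)$ means $[\Omega]<\infty$.

\begin{theorem}\label{main}
Let $a\in(1,\infty)$.
\begin{enumerate}
\item[\rm(i)] There is a constant $C$, depending only on $a$, such that, for all $\Omega\in L\log\log L(\mathbb S^1)$ and $f\in L^1(\R^2)$,
\[
\sup_{\lambda>0}\lambda\,|\{M^\Omega f>\lambda\}|\le C[\Omega]\,\|f\|_1 .
\]
\item[\rm(ii)] Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. Then $M^\Omega$ is of weak type $(1,1)$ for every $\Omega\in L^1(\mathbb S^1)$ with $\int\Phi(|\Omega|)\,d\sigma<\infty$ if and only if
\begin{equation}\label{Phi}
\liminf_{t\to\infty}\frac{\Phi(t)}{t\log\log t}>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
We know of no other dilations, in dimension at least two, for which the optimal Orlicz class has been identified. We do not settle the isotropic case $a=1$: both halves of our proof use the curvature of the orbits $\{\delta_tx\}_{t>0}$.
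\end{remark}

Suppose that $\Omega$ has integral one and height $2^N$. The argument of \cite{CR} estimates about $N$ scales trivially in $L^1$, and we must reduce this number to $\log N$. For a single curve, Seeger, Tao and Wright \cite{STW} gain a logarithm by a stopping time followed by an $L^2$ estimate. Their result cannot simply be averaged over the orbits, since weak $L^1$ is not normable and their exceptional set depends on the curve. Moreover, translates of different orbits can be tangent, which obstructs the $L^2$ estimate.

We therefore run the stopping time on the three-dimensional space of all translated orbits, and we control tangencies in the spirit of Wolff's circular maximal theorem \cite{W}. The usual loss in that theorem would become $2^{\varepsilon N}$ here, whereas we can afford only a power of $N$. We use the lens bound of Marcus and Tardos \cite{MT}, which was brought to tangency problems by Pramanik, Yang and Zahl \cite{PYZ}, together with random sampling as in \cite{CS,W}. Since $\Omega$ has no smoothness, infinitely many distance scales occur. We show that only a polynomial number of them matter for each point. The counterexample is a Besicovitch-type digit construction (compare \cite{K}) with unevenly spaced slopes. For a recent related counterexample, concerning the Hilbert transform along the parabola, see \cite{HP}.

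We give two applications. Theorem \ref{lifted} is the analogue, for positive exponents, of the endpoint estimate of \cite{YYZ}, with the optimal class of kernels. Theorem \ref{orlicz} shows that, away from the axes, the double logarithm can be moved from $\Omega$ to $f$.

Section \ref{s2} contains the proof of Theorem \ref{main}, and Section \ref{s3} the applications.

From now on $a>1$. We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The positive constants $C,c$ depend only on $a$ and, when it appears, $\gamma$. For a nonnegative function $f$ and a set $X$, we write $f(X):=\int_Xf$. Balls $B(\cdot,\cdot)$ are Euclidean, and pointwise inequalities hold almost everywhere.

\section{Proof of Theorem \ref{main}}\label{s2}

We first describe a model operator. Fix a nonnegative $\psi\in C_c^\infty((\frac12,2))$ with $\psi\ge1$ on $[\frac23,\frac43]$. For $N\ge1$, an \emph{$N$-profile} is a measurable $\omega:[1,2]\to[0,2^N]$ with $\int\omega\le1$. A point $p=(x,v)$ of $\mathcal P:=\R^2\times[1,2]$ represents the translated orbit $\{x+(r,vr^a):r>0\}$. For $m\in L^1(\mathcal P)$ and $j\in\Z$, let
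\[
A_jm(y):=\int_1^2\!\!\int m\bigl(y-\delta_{2^j}(r,vr^a),v\bigr)\psi(r)\,dr\,dv,\qquad A:=A_0 .
\]
Then $\|A_jm\|_1\lesssim\|m\|_1$. Also $A_j(f\otimes\omega)=\mu_j*f$ for a measure $\mu_j=\mu_j^\omega$, and we put $M_\omega f:=\sup_j\mu_j*|f|$. By van der Corput's lemma,
\begin{equation}\label{decay}
|\widehat{\mu_0}(\xi)|\lesssim(1+|\xi|)^{-1/2}.
\end{equation}

\subsection{A Decomposition Based on Bad Rectangles and Bad Boxes}

Fix an $N$-profile $\omega$. For $\epsilon\in(0,1)$, call $m\in L^1(\mathcal P)$ \emph{$\epsilon$-admissible} if $0\le m\le f\otimes\omega$ for some $f\ge0$ and, for all $x\in\R^2$, $p\in\mathcal P$ and $t\in(0,\epsilon]$,
\begin{equation}\label{adm}
f(B(x,\epsilon))\le\epsilon^2,\qquad m(B(p,t))\le\epsilon t .
\end{equation}

Let $\mathcal D_j$ be the grid of dyadic rectangles of size $2^j\times2^{\lfloor aj\rfloor}$. For $Q\in\mathcal D_j$, put $Q^*:=Q+\delta_{2^j}([0,2]\times[0,2^{a+1}])$, so that $|Q^*|\lesssim|Q|$. Let $\gamma\ge0$ and $0\le f\in L^1(\R^2)$; only $\gamma=0$ is needed for Theorem \ref{main}. As in \cite{YYZ}, call $Q\in\mathcal D_j$ \emph{bad} if $f(Q)>2^{j\gamma}|Q|$. Let $\mathcal Q$ be the family of maximal bad rectangles and $O$ its union. Then $f(Q)\sim2^{j\gamma}|Q|$ for $Q\in\mathcal Q\cap\mathcal D_j$. Outside $O$, we have $f\le1$ if $\gamma=0$, and $f=0$ if $\gamma>0$.

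\begin{lemma}\label{stop}
There are functions $m_k\ge0$ and sets $E_k$, $k\in\Z$, such that $(f\one_O)\otimes\omega=\sum_km_k$ and the following hold.
\begin{enumerate}
\item[\rm(i)] $\sum_k2^{k\gamma}|E_k|\lesssim\|f\|_1$, and $A_jm_k=0$ outside $E_k$ whenever $j\le k$.
\item[\rm(ii)] $m_k(x,v)=0$ unless $x$ lies in a rectangle of $\mathcal Q\cap\mathcal D_i$ with $i\le k$.
\item[\rm(iii)] For every integer $l\ge1$, the function $c2^{-k\gamma}m_k(\delta_{2^{k+l}}x,v)$ is $2^{-l}$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{$j$-box of size} $t\in\{1,\frac12,\frac14,\dots\}$ is a set $B=\delta_{2^j}(S)\times I$, where $S$ is a dyadic square and $I\subset[1,2)$ is a dyadic interval, both of side $t$. Its tube
\[
T(B):=\{x+(r,vr^a):(x,v)\in B,\ 0\le r\le2^{j+1}\}
\]
has measure $\lesssim t2^{j(1+a)}$.

Let $m:=(f\one_O)\otimes\omega$. By downward induction on $j$, let $Y_j$ be the complement of the union of all bad $i$-boxes with $i>j$, and call a $j$-box of size $t$ \emph{bad} if $m(B\cap Y_j)>t2^{j(1+a+\gamma)}$. The induction can start because $m(B)\le2^Nt\|f\|_1$, so that no box qualifies for large $j$. By construction, every $(k+1)$-box of size $t$ satisfies
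\begin{equation}\label{box}
m(B\cap Y_k)\le t2^{(k+1)(1+a+\gamma)} .
\end{equation}

For $p=(x,v)$ with $x\in O$, let $\tau(p)$ be the largest $k$ such that $p$ lies in a bad $k$-box or $x$ lies in a rectangle of $\mathcal Q\cap\mathcal D_k$. Put $m_k:=m\one_{\{\tau=k\}}$. Let $E_k$ be the union of the $Q^*$ with $Q\in\mathcal Q\cap\mathcal D_k$ and of the tubes of the maximal bad $k$-boxes. The sets $B\cap Y_k$, taken over all $k$ and all maximal bad $k$-boxes, are disjoint. This gives (i), and (ii) is clear.

For (iii), let $\epsilon:=2^{-l}$, and let $f_k$ be the restriction of $f$ to the rectangles in (ii). Then $f_k(R)\lesssim2^{k\gamma}|R|$ for all $R\in\mathcal D_k$. After rescaling, these rectangles have dimensions comparable to $\epsilon\times\epsilon^a$. Covering by them gives the first bound in \eqref{adm}, and also the second when $\epsilon^a\le t\le\epsilon$. If $t<\epsilon^a$, a ball of radius $t$ is covered by $O(1)$ rescaled $(k+1)$-boxes of size comparable to $t\epsilon^{-a}$. Since $\{\tau=k\}\subset Y_k$, \eqref{box} bounds its rescaled mass by $C2^{k\gamma}t\epsilon^{-a}\epsilon^{1+a}=C2^{k\gamma}\epsilon t$.
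\end{proof}

\subsection{A Key Estimate for Superpositions of Orbits}

Fix a smooth $\phi\ge0$ supported in $B(0,1)$, with $\int\phi=1$ and $\widehat\phi\ge0$. Let $P_\epsilon$ be convolution with $\beta^{-20}\phi(\beta^{-10}\cdot)$, where $\beta:=\epsilon^{1/11}$.

\begin{lemma}\label{key}
If $m$ is $\epsilon$-admissible, then $\|P_\epsilon Am\|_\infty\lesssim1$, and $Am-P_\epsilon Am=G_1+G_2$ with
\[
\|G_1\|_1+\|G_2\|_2^2\lesssim N^4\epsilon^{1/44}\|m\|_1 .
\]
\end{lemma}

We need some geometry. Let $S_0:=[0,\frac18]^2$, $\mathcal P_0:=S_0\times[1,2]$ and $J:=[\frac14,3]$. The orbit $p=(x,v)$ is the graph of $\Gamma_p(s):=x_2+v(s-x_1)^a$. For $p,p'\in\mathcal P_0$, put $h:=\Gamma_p-\Gamma_{p'}$. Then
\begin{equation}\label{cin}
|h'''(s)|\lesssim|p-p'|\sim|h(s)|+|h'(s)|+|h''(s)|,\qquad s\in J.
\end{equation}
Indeed, $s-x_1=(a-1)\Gamma_p'(s)/\Gamma_p''(s)$, and then $v$ and $x_2$ are also recovered smoothly from $(\Gamma_p,\Gamma_p',\Gamma_p'')(s)$. The equation $h'(s)=0$ is equivalent to a linear equation in $s$. Hence, unless $h$ is constant, it takes each value at most twice.

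A \emph{crossing} is a triple $(p,p',s)$ with $h(s)=0$. We also describe it by $(y,x,x')$, where $y=(s,\Gamma_p(s))$. Since $v=v(y,x):=(y_2-x_2)(y_1-x_1)^{-a}$, a crossing satisfies $|p-p'|\sim|x-x'|$. Its \emph{angle} $|h'(s)|$ equals
\[
\alpha=\alpha(y,x,x'):=a\left|\frac{y_2-x_2}{y_1-x_1}-\frac{y_2-x_2'}{y_1-x_1'}\right|
=\frac{a\,|vr^{a-1}z_1-z_2|}{r+z_1},
\]
where $r=s-x_1$ and $z=x-x'$. If $\alpha/|z|$ is small, then $|z_1|\sim|z|$. So, for fixed $p\in\mathcal P_0$ and $x'\in S_0\setminus\{x\}$,
\begin{equation}\label{sub}
\bigl|\{s\in J:\alpha((s,\Gamma_p(s)),x,x')\le\theta|x-x'|\}\bigr|\lesssim\theta .
\end{equation}

Let $m\ge0$ be supported in $\mathcal P_0$. Then $Am(y)=\int w(y,x)\,dx$, where
\[
w(y,x):=\psi(y_1-x_1)(y_1-x_1)^{-a}\,m(x,v(y,x)).
\]
Give the crossings the measure $d\Pi:=w(y,x)w(y,x')\,dy\,dx\,dx'$. The map $y\mapsto(v(y,x),v(y,x'))$ has Jacobian $(y_1-x_1)^{-a}(y_1-x_1')^{-a}\alpha$. Thus, for $\Xi\ge0$,
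\begin{equation}\label{Pi}
\int\Xi\,d\Pi=\iint\sum_{s:\,h(s)=0}\frac{\Xi(p,p',s)\,\psi(s-x_1)\psi(s-x_1')}{|h'(s)|}\,m(p)m(p')\,dp\,dp' .
\end{equation}
For $Z\subset\mathcal P_0\times J$, put $|Z|_m:=\int_Zm(p)\,dp\,ds$. A crossing \emph{avoids} $Z$ if neither $(p,s)$ nor $(p',s)$ lies in $Z$. Deleting $Z$ from the integral $\int w(y,x)\,dx$ gives a function $F_Z$ with
\begin{equation}\label{FZ}
\|Am-F_Z\|_1\lesssim|Z|_m,\qquad\|F_Z\|_2^2=\Pi(\text{crossings that avoid }Z).
\end{equation}

A crossing has \emph{type} $(t,\theta)$ if $t\le|x-x'|<2t$ and $t\theta\le\alpha<2t\theta$. For $\theta\le\frac18$ and $s_0\in\theta\Z\cap[\frac38,\frac{17}8]$, a \emph{$(t,\theta)$-cell over $s_0$} is a set
\[
\{p\in\mathcal P_0:|\Gamma_p(s_0)-k_1t\theta^2|\le C_1t\theta^2,\ |\Gamma_p'(s_0)-k_2t\theta|\le C_1t\theta\},\qquad k_1,k_2\in\Z .
\]
By \eqref{cin} and Taylor's formula, we can fix $C_1$ with this property: if a crossing has $s\in[s_0,s_0+\theta)$, $|x-x'|\le2t$ and $\alpha\le2t\theta$, then $p$ and $p'$ share a cell over $s_0$. Each $p$ lies in $O(1)$ cells over each $s_0$.

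The following result is due to Marcus and Tardos \cite{MT}. If two graphs meet twice, their two arcs between the intersection points form a \emph{lens}. Two lenses \emph{overlap} if they share an arc of positive length.

\begin{lemma}\label{MT}
Consider $n\ge1$ graphs of continuous functions on $\R$. Suppose that any two meet at most twice and cross wherever they meet, and that no three are concurrent. Then any family of pairwise nonoverlapping lenses has $O(n^{3/2}\log n)$ members.
\end{lemma}

\begin{lemma}\label{lens}
There is $c_0>0$ with the following property. Let $0<t\le1$, $0<\theta\le c_0$, $Y\subset\mathcal P_0$ and $W:=m(Y)$. Then there is $Z\subset Y\times J$ such that both $|Z|_m$ and the $\Pi$-measure of the crossings of type $(t,\theta)$ with $p,p'\in Y$ that avoid $Z$ are
\[
\lesssim W\sqrt{W/t}\,\log\Bigl(2+\frac W{t\theta^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Tile the $x$-plane by squares of side $t/4$ and color them by their indices modulo $12$. If $t\le|x-x'|<2t$, the color classes of $x$ and $x'$ are at distance at least $t/4$. So it suffices to treat $p\in Y_1$ and $p'\in Y_2$, where $Y_1,Y_2\subset Y$ are at distance at least $t/4$.

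For a $(t,\theta)$-cell $R$ over $s_0$, let $M_R\le M_R'$ be the two numbers $m(Y_1\cap R)$ and $m(Y_2\cap R)$. Put $D:=t\theta^2$. If $M_R'>D$, put into $Z$ the product of the lighter of these two sets with $[s_0,s_0+\theta)$. This costs $\theta M_R$ and removes the crossings associated with $R$. If $M_R'\le D$, then by \eqref{Pi} those crossings have measure $\lesssim M_RM_R'/(t\theta)=\theta M_RM_R'/D$. It therefore suffices to prove
\begin{equation}\label{cells}
\sum_RM_R\min\{1,M_R'/D\}\lesssim W^{3/2}D^{-1/2}\log(2+W/D).
\end{equation}

We claim that, given $n$ points of $Y$, at most $Cn^{3/2}\log n$ cells contain both one of these points in $Y_1$ and one in $Y_2$. Choose such a pair $p,p'$ in each such cell. Then $|h(s_0)|\le2C_1t\theta^2$, $|h'(s_0)|\le2C_1t\theta$ and $|p-p'|\ge t/4$. If $c_0$ is small, \eqref{cin} gives $|h''|\gtrsim t$ on $[s_0-c,s_0+c]$. By symmetry, we count only the cells with $h''>0$.

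Lower all the graphs from $Y_1$ by $3C_1t\theta^2$. The new difference is negative at $s_0$ and positive at $s_0\pm C_2\theta$, if $C_2$ is large and $c_0$ is small. So the two graphs form a lens over $[s_0-C_2\theta,s_0+C_2\theta]$. Apply small generic vertical translations, and extend the graphs by constants outside $J$. The lenses persist, and Lemma \ref{MT} applies. If the lenses of two cells overlap, then the cells share one of the chosen graphs and their base points are within $2C_2\theta$. Hence each cell conflicts with $O(1)$ others. A fixed proportion of the cells thus have pairwise nonoverlapping lenses, which proves the claim.

Apply the claim to a Poisson process of intensity $m\one_Y/D'$, where $D'>0$, and take expectations. A set of mass $M$ is hit with probability comparable to $\min\{1,M/D'\}$, and disjoint sets are hit independently. Hence
\[
\sum_R\min\{1,M_R/D'\}\min\{1,M_R'/D'\}\lesssim(W/D')^{3/2}\log(2+W/D').
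\]
Multiply by $D'$ and sum over $D'=2^kD$, $k\ge0$. This yields \eqref{cells}: if $M_R\le D$, use the term $k=0$, and otherwise use the term with $D'\le M_R<2D'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $f$ be as in the definition of admissibility. By \eqref{adm},
\begin{equation}\label{mass}
f(B(x,r))\lesssim r^2\quad(r\ge\epsilon),\qquad m(B(p,r))\lesssim r\max\{r,\epsilon\}\quad(r>0).
\end{equation}
In particular, $0\le P_\epsilon Am\le\mu_0*P_\epsilon f\lesssim1$. We may assume that $\beta$ is small, since otherwise $G_2=0$ works. We may also assume that $f$ is supported in $S_0$, since the functions constructed below for different squares of side $\frac18$ have boundedly overlapping supports. Then $\|m\|_1\le\|f\|_1\lesssim1$. Put $\zeta:=\beta^{1/2}$ and $L:=N+\log(1/\beta)$.

\emph{Step 1: crossings with small angle.} We find $Z$ such that
\begin{equation}\label{small}
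|Z|_m+\Pi(\text{crossings with }\alpha\le2\beta^3\text{ that avoid }Z)\lesssim L^4\zeta\|m\|_1 .
\end{equation}
For dyadic $t$, call $x$ \emph{$t$-concentrated} if $f(B(x,\zeta t))>\frac12f(B(x,8t))$. Two $t$-concentrated points within $4t$ of each other are within $2\zeta t$. Otherwise their small balls would be disjoint, and each would carry more mass than the other.

Call $x$ \emph{$t$-active} if it is not $t$-concentrated and $f(B(x,4t))>\beta2^{-N}$. If $x$ is active at $t_1$ and $t_2$, with $8t_1\le\zeta t_2$, then $f(B(x,8t_2))\ge2f(B(x,8t_1))$. These masses lie between $\beta2^{-N}$ and $C$. Thus each $x$ is active at $O(L^2)$ scales. Writing $Y^t:=\{p:x\text{ is }t\text{-active}\}$, we get
\begin{equation}\label{active}
\sum_tm(Y^t)\lesssim L^2\|m\|_1 .
\end{equation}
We now sort the crossings with $\alpha\le2\beta^3$ by their dyadic type $(t,\theta)$.

\emph{Case 1: $f(B(x,2t))\le\beta2^{-N}$ or $\theta\le\beta2^{-N}$.} We have $w(y,x')\lesssim2^Nf(x')$. For fixed $x$, the points $x'$ in the first alternative have $f$-mass at most $\beta2^{-N}$. For the second alternative we use \eqref{sub}. The total measure is $\lesssim\beta\|m\|_1$.

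In the remaining cases, $\theta$ takes $O(L)$ values and $\log(1/\theta)\lesssim L$. Moreover, each of $x,x'$ is $t$-active or $t$-concentrated, and they are not both $t$-concentrated.

\emph{Case 2: $t\le\beta$ and $\theta\ge\zeta$.} By symmetry, \eqref{Pi}, \eqref{mass} and \eqref{active}, the measure is
\[
\lesssim\sum_t\int_{Y^t}\frac{m(B(p,Ct))}{\zeta t}\,m(p)\,dp\lesssim\zeta L^2\|m\|_1 .
\]

\emph{Case 3: $t\le\beta$, $\theta<\zeta$, and one point, say $x'$, is $t$-concentrated.} Put into $Z$ every $(p,s)$ that occurs in such a crossing. For fixed $t$ and $p\in Y^t$, all possible $x'$ lie within $2\zeta t$ of one of them, say $x''$. Hence $\alpha(y,x,x'')\lesssim\zeta t$, and by \eqref{sub} the deleted values of $s$ have measure $\lesssim\zeta$. By \eqref{active}, the total cost is $\lesssim\zeta L^2\|m\|_1$.

\emph{Case 4: $t\le\beta$, $\theta<\zeta$, and both points are $t$-active.} Cover $\mathcal P_0$ by boundedly overlapping balls $B$ of radius $Ct$, so that $p$ and $p'$ always share a ball. Apply Lemma \ref{lens} to each $Y^t\cap B$, whose mass is $\lesssim\beta t$. Summing over $B$, $\theta$ and $t$ gives $\lesssim\zeta L^4\|m\|_1$.

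\emph{Case 5: $t>\beta$.} Then $\theta\le2\beta^2$, and $p,p'$ share a $(1,\beta^2)$-cell. Within such a cell and for fixed $v$, the coordinate $x_1$ lies in an interval of length $O(\beta^2)$, and $x$ lies within $O(\beta^4)$ of a Lipschitz graph. This set is covered by $O(\beta^{-2})$ balls of radius $\beta^4$. So the cell has mass $W\lesssim\beta^6$ by \eqref{mass}, and $\sqrt{W/t}\lesssim\beta^{5/2}$. The masses of all these cells add up to $O(\beta^{-2}\|m\|_1)$. Applying Lemma \ref{lens} to each cell and each $(t,\theta)$ gives $\lesssim\zeta L^3\|m\|_1$.

Taking the union of all deleted sets proves \eqref{small}.

\emph{Step 2: the remaining crossings.} Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $k(p,p')$ be the inner sum in \eqref{Pi} for $\Xi=\chi(\alpha/\beta^3)$. It has at most two terms, and each relevant zero of $h$ moves with speed $O(\beta^{-3})$ as $x'$ varies. Hence $|\nabla_{x'}k|\lesssim\beta^{-9}$. Put $F:=Am$. For $|z|\le\beta^{10}$, the change of variables behind \eqref{Pi} gives
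\[
\int F(y)F(y-z)\,dy\ge\iint k(p,p'+(z,0))\,m(p)m(p')\,dp\,dp'\ge\int\chi(\alpha/\beta^3)\,d\Pi-C\beta\|m\|_1 .
\]
Averaging in $z$ and using \eqref{FZ} and \eqref{small}, we obtain
\[
\|F_Z\|_2^2\le\langle F,P_\epsilon F\rangle+CL^4\zeta\|m\|_1 .
\]
Since $0\le\widehat\phi\le1$, we have $\|P_\epsilon F\|_2^2\le\langle F,P_\epsilon F\rangle$. Therefore
\[
\|F_Z-P_\epsilon F\|_2^2\le\|F_Z\|_2^2-\langle F,P_\epsilon F\rangle+2\|F-F_Z\|_1\|P_\epsilon F\|_\infty\lesssim L^4\zeta\|m\|_1 .
\]
Take $G_1:=F-F_Z$ and $G_2:=F_Z-P_\epsilon F$, and note that $L^4\zeta\lesssim N^4\beta^{1/4}$.
\end{proof}

\subsection{Sufficiency of Theorem \ref{main}}

To add up the pieces of $\Omega$ without loss, we need the following bound for the good part.

\begin{lemma}\label{good}
Let $\omega$ be an $N$-profile, $\lambda>0$, $\Lambda\ge2$, and $g\in L^1$ with $0\le g\le\Lambda\lambda$. Then $M_\omega g\le C\lambda+U$ for some $U\ge0$ with $\|U\|_1\lesssim\log\Lambda\,\|g\|_1$.
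\end{lemma}

\begin{proof}
Assume $\lambda=1$. Let $g_j$ be the conditional expectation of $g$ on $\mathcal D_j$. Put $d_j:=g_{j-1}-g_j$ and $e_j:=|d_j|/(1+g_j)$. Since $g_{j-1}\lesssim g_j$, Taylor's formula for $\Psi(u):=(1+u)\log(1+u)$ gives
\begin{equation}\label{ent}
\sum_j\int g\,e_j^2\lesssim\sum_j\int\frac{d_j^2}{1+g_j}\lesssim\sum_j\int[\Psi(g_{j-1})-\Psi(g_j)]\le\int\Psi(g)\lesssim\log\Lambda\,\|g\|_1 .
\end{equation}

Let $\ell_j(x)$ be the least $l\ge1$ such that $1+g_{j-l}(x)>2^{l/4}(1+g_j(x))$, or $\infty$ if there is none. If $\ell_j(x)=l<\infty$, then $\sum_{j-l<i\le j}e_i(x)\gt (l/4)\log2$, so the mean of $e_i(x)^2$ over this range is $\gtrsim1$. By the weak type of the maximal operator on $\Z$, this happens for at most $C\sum_ie_i(x)^2$ values of $j$. Hence $b_j:=g\one_{\{\ell_j<\infty\}}$ satisfies $\sum_j\|b_j\|_1\lesssim\log\Lambda\,\|g\|_1$.

Fix $Q\in\mathcal D_j$, let $g_Q$ be the mean of $g$ on $Q$, and put $u_l:=d_{j-l}\one_{Q\cap\{\ell_j>l\}}$. On $Q$ we have $g\le b_j+g_Q+\sum_{l\ge0}u_l$, because $g_Q+\sum_lu_l$ is the limit of the stopped martingale. The function $u_l$ has mean zero on each rectangle of $\mathcal D_{j-l}$. By \eqref{decay}, convolution with $\mu_0(\cdot+z)-\mu_0$ has norm $\lesssim|z|^{1/2}$ on $L^2$. Duality and scaling then give $\|\mu_j*u_l\|_2\lesssim2^{-l/2}\|u_l\|_2$. Thus $V_Q:=\mu_j*\sum_lu_l$, which is supported in $Q^*$, satisfies
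\[
\frac{\|V_Q\|_2^2}{1+g_Q}\lesssim\sum_{l\ge0}2^{-l/2}\frac{\|u_l\|_2^2}{1+g_Q}\le\sum_{l\ge0}2^{-l/4}\int_Q\frac{d_{j-l}^2}{1+g_{j-l}} .
\]
Let $M$ be the Hardy--Littlewood operator for the dilations $\delta_t$. Since $|V_Q|\le(1+g_Q)\one_{Q^*}+V_Q^2/(1+g_Q)$, we have
\[
\mu_j*g\le C(1+Mg)+\mu_j*b_j+\sum_{Q\in\mathcal D_j}\frac{V_Q^2}{1+g_Q}.
\]
By \eqref{ent}, the last two terms, summed over $j$, have integral $\lesssim\log\Lambda\,\|g\|_1$. So does $(Mg-1)_+$, because $M$ is of weak type $(1,1)$ and $Mg\le\Lambda$.
\end{proof}

\begin{proposition}\label{model}
Let $\omega$ be an $N$-profile, $0\le f\in L^1$, $\lambda>0$ and $\Lambda\ge2$. Then $M_\omega f\le C\lambda+U$ outside a set $E$, where $U\ge0$ and
\[
|E|\lesssim\frac{\|f\|_1}{\Lambda\lambda},\qquad\|U\|_1\lesssim\log(N\Lambda)\,\|f\|_1 .
\]
\end{proposition}

\begin{proof}
Assume $\Lambda\lambda=1$. Apply Lemma \ref{stop} with $\gamma=0$, and let $E:=\bigcup_kE_k$. Obtain $g$ from $f$, and $\overline m_k$ from $m_k$, by averaging in $x$ over each $Q\in\mathcal Q$. Then $g\lesssim1$ and $\sum_k\overline m_k=(g\one_O)\otimes\omega$. Outside $E$,
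\[
\mu_j*f\le\mu_j*g+\sum_{l\ge1}|H_{j,l}|,\qquad H_{j,l}:=A_j(m_{j-l}-\overline m_{j-l}).
\]
Lemma \ref{good} handles the first term. For each $l$, we have $\sum_j\|H_{j,l}\|_1\lesssim\|f\|_1$. This handles $l\le K:=C\log(N\Lambda)$.

Let $l>K$ and $\epsilon:=2^{-l}$, and rescale by $\delta_{2^j}$. Then $cm_{j-l}$ is $\epsilon$-admissible. So is $c\overline m_{j-l}$, because $\overline m_{j-l}(x,v)\lesssim\omega(v)$. For each $v$, their difference is a sum of mean-zero functions on disjoint sets of diameter $O(\epsilon)$. Hence $P_\epsilon A$ maps it to a function of $L^1$ norm $\lesssim\epsilon^{1/11}\|m_{j-l}\|_1$. Applying Lemma \ref{key} twice and scaling back gives $H_{j,l}=H'_{j,l}+H''_{j,l}$ with
\[
\|H'_{j,l}\|_1+\|H''_{j,l}\|_2^2\lesssim N^42^{-l/44}\|m_{j-l}\|_1 .
\]
With $\lambda_l:=\lambda2^{-l/88}$, we conclude that
\[
\sup_j\sum_{l>K}|H_{j,l}|\le\sum_{l>K}\lambda_l+\sum_{l>K}\sum_j\Bigl(|H'_{j,l}|+\frac{|H''_{j,l}|^2}{\lambda_l}\Bigr).
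\]
The first sum is $\lesssim\lambda$. The second has integral $\lesssim\Lambda N^42^{-K/88}\|f\|_1\lesssim\|f\|_1$.
\end{proof}

The logarithms of $N$ and $\Lambda$ are added here, not multiplied. This allows us to sum in the manner of Stein and N. Weiss \cite{SW} at no extra cost.

\begin{proof}[Proof of Theorem \ref{main}(i) and of the sufficiency in (ii)]
It suffices to prove (i). We may assume that $f,\Omega\ge0$ and, by reflection, that $\Omega$ is supported in the first quadrant.

Put $L_k:=\operatorname{diag}(1,2^k)$ for $k\le0$ and $L_k:=\operatorname{diag}(2^{-k/a},1)$ for $k>0$, so that $w_k:=\det L_k\le2^{-|k|/a}$. The points $y=L_k(r,vr^a)$, with $r>0$ and $1\le v<2$, fill the sector $2^k\le y_2/y_1^a<2^{k+1}$. There $\rho(y)\sim r$ and $dy=w_kr^a\,dr\,dv$.

Let $\Omega_0$ be the part of $\Omega$ where $\Omega\le2$ and, for $i\ge1$, let $\Omega_i$ be the part where $2^{2^{i-1}}<\Omega\le2^{2^i}$. Define
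\[
c_{k,i}:=w_k2^{-i}+w_k\int_1^2\Omega_i(L_k(1,v))\,dv,\qquad\omega_{k,i}(v):=\frac{w_k\,\Omega_i(L_k(1,v))}{c_{k,i}} .
\]
Then $\omega_{k,i}$ is a $2^{i+1}$-profile. Let $\mu_j^{k,i}$ be the image of $\mu_j^{\omega_{k,i}}$ under $L_k$. For some fixed $q_0$ and all $R\in[2^j,2^{j+2})$,
\begin{equation}\label{dom}
\frac1{R^{1+a}}\int_{\rho(y)<R}\Omega(y)f(x-y)\,dy\lesssim\sum_{q\ge-q_0}2^{-q(1+a)}\sum_{k,i}c_{k,i}\,\mu^{k,i}_{j-q}*f(x).
\end{equation}

Put $\Lambda_{k,i}:=2^{i+1}(1+|k|)^2$. We claim that
\begin{equation}\label{coef}
\sum_{k,i}c_{k,i}\log\Lambda_{k,i}\lesssim[\Omega].
\end{equation}
The terms $w_k2^{-i}$ contribute $O(1)$. The other part of $c_{k,i}$ is comparable to the integral of $\Omega_i$ over the arc of $\mathbb S^1$ in the $k$th sector. If $2^i\ge|k|/(2a)$, then $\log\Lambda_{k,i}\lesssim1+i\lesssim\log\log(e^e+\Omega)$ wherever $\Omega_i\ne0$. For the remaining $i$ we have $\Omega_i\le2^{|k|/(2a)}$, and they contribute at most $C\sum_k2^{-|k|/(2a)}\log(2+|k|)$. This proves \eqref{coef}.

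The statement of Proposition \ref{model} is unchanged by conjugation with $L_k$. Apply it to each $(k,i)$ with $\Lambda=\Lambda_{k,i}$. The exceptional sets have total measure $\lesssim\|f\|_1/\lambda$. Outside them, \eqref{dom} and \eqref{coef} give $M^\Omega f\le C[\Omega]\lambda+U$ with $\|U\|_1\lesssim[\Omega]\|f\|_1$. Hence $|\{M^\Omega f>2C[\Omega]\lambda\}|\lesssim\|f\|_1/\lambda$ for all $\lambda>0$, which is (i).
\end{proof}

\subsection{Necessity of Theorem \ref{main}}

Let $\Omega^\eta$ be the indicator of $\{y:y_1>0,\ 1+\eta\le y_2/y_1^a\le1+2\eta\}$. Its integral over $\mathbb S^1$ is comparable to $\eta$.

\begin{lemma}\label{lower}
Let $\gamma\ge0$, and let $\eta>0$ be small. There are $f\ge0$ with $\|f\|_1=1$ and at least $c\log\log(1/\eta)$ dyadic numbers $R\ge2$ with the following property. On a set $X_R\subset\{R\le x_1\le3R\}$ with $|X_R|\gtrsim R^{-\gamma}$,
\[
\int_{R\le y_1\le2R}\Omega^\eta(y)f(x-y)\,dy\gtrsim\eta R^{1+a+\gamma}.
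\]
\end{lemma}

\begin{proof}
Put $D:=a+\gamma$, $n:=\lceil\log_2(1/\eta)\rceil$ and $b_k:=k^{(a-1)/D}$. By concavity,
\begin{equation}\label{conc}
\sum_{k>i}2^{-k}(b_k-b_i)\lesssim2^{-i}b_i/i .
\end{equation}
Let $\varepsilon_1,\dots,\varepsilon_n$ be uniform on $\{0,1\}$ and $W$ uniform on $[0,2^{-n-2}]^2$, all independent. Let $f$ be the density of $X+W$, where
\[
X:=\sum_{k=1}^n\varepsilon_k2^{-k}(1,b_k).
\]
We use the dyadic $R$ with $\log n\le R^D\le\sqrt n$; there are $\gtrsim\log n$ of them. Let $F$ be the density of $X+W+(r,vr^a)$, where $r$ and $v$ are independent and uniform on $[R,2R]$ and $[1+\eta,1+2\eta]$. The integral in the lemma is at least $\eta R^{1+a}F(x)$. We claim that
\begin{equation}\label{two}
|\operatorname{supp}F|\lesssim R^{-\gamma},\qquad\|F\|_2^2\lesssim R^\gamma .
\end{equation}
The first bound shows that $X_R:=\{F\ge cR^\gamma\}$ carries at least half of the mass of $F$. The second then gives $|X_R|\gtrsim R^{-\gamma}$.

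To estimate the support, split $[R,2R]$ into the intervals $I_i$ on which $b_i\le ar^{a-1}<b_{i+1}$. Here $i\sim R^D\le\sqrt n$ and $b_i/i\sim R^{-1-\gamma}$. Fix $\varepsilon_1,\dots,\varepsilon_i$, and subtract the corresponding partial sum from $X+W$. By \eqref{conc}, what remains is $(\xi,b_i\xi+O(2^{-i}R^{-1-\gamma}))$ with $0\le\xi\le2^{-i}$. For $r\in I_i$,
\[
|vr^a+b_i\xi-(r+\xi)^a|\lesssim\eta R^a+2^{-i}b_i/i+4^{-i}R^{a-2}\lesssim2^{-i}R^{-1-\gamma}.
\]
So the points with $r\in I_i$ lie in $2^i$ curved strips of horizontal length $|I_i|+2^{-i}$ and vertical width $O(2^{-i}R^{-1-\gamma})$. Summing over $i$ gives the first bound in \eqref{two}.

For the second bound we may fix $v$, by Minkowski's inequality. The map $(r,r')\mapsto z=(r-r',vr^a-vr'^a)$ is injective off the diagonal, with Jacobian comparable to $R^{a-2}|z_1|$. Also $z_2/z_1$ lies in $S:=[aR^{a-1},2a(2R)^{a-1}]$. Thus
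\[
\|F\|_2^2\lesssim R^{-a}\,\mathbb E\,\frac{\one_{\{Z_2/Z_1\in S\}}}{|Z_1|},\qquad Z:=X+W-X'-W',
\]
where primes denote independent copies.

The event $X=X'$ has probability $2^{-n}$. It contributes $O(1)$ to the expectation, because $W-W'$ has density $O(4^n)$ on $[-2^{-n},2^{-n}]^2$ and $\int|z_1|^{-1}\one_{\{z_2/z_1\in S\}}\,dz_1\lesssim1$.

Otherwise, let $k$ be the first index where the digits differ, and define $l\ge-1$ by $2^{-k-l-1}<|X_1-X_1'|\le2^{-k-l}$. Then $k+l\le n$ and $|Z_1|\sim2^{-k-l}$. Both $X_1$ and $X_1'$ lie within $2^{-k-l}$ of the same multiple of $2^{-k}$. So this event has probability $\lesssim2^{-k}4^{-l}$, and it contributes $O(2^{-l})$. The indices with $b_k\le2\max S$ therefore contribute $O(R^D)$ in total. For the other $k$, the condition $Z_2/Z_1\in S$ and \eqref{conc} give
\[
b_k|Z_1|\le2|Z_2-b_kZ_1|\lesssim b_k(2^{-k}/k+2^{-n}),
\]
so that $2^{-l}\lesssim1/k+2^{k-n}$. These indices contribute $O(\log n)$. Hence $\|F\|_2^2\lesssim R^{-a}(R^D+\log n)\lesssim R^\gamma$.
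\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}(ii)]
The sets $X_R$ have bounded overlap. So Lemma \ref{lower}, with $\gamma=0$, shows that the weak $(1,1)$ norm of $M^{\Omega^\eta}$ is $\gtrsim\eta\log\log(1/\eta)$.

Suppose that \eqref{Phi} fails. Choose $t_n$ with $\log\log t_n\ge4^n$ and $\Phi(t_n)\le4^{-n}t_n\log\log t_n$, increasing so fast that $\eta_n:=2^n/(t_n\log\log t_n)$ satisfies $2\eta_{n+1}<\eta_n$. The terms of $\Omega:=\sum_nt_n\Omega^{\eta_n}$ have disjoint supports, so both $\Omega$ and $\Phi(\Omega)$ are integrable. Since $1/\eta_n\ge t_n$, the weak $(1,1)$ norm of $M^\Omega$ is $\gtrsim t_n\eta_n\log\log t_n=2^n$ for all large $n$. It is therefore infinite.
\end{proof}

\section{Applications}\label{s3}

\subsection{Weak Type $(1,1)$ Estimates for Lifted Rough Maximal Operators}

Following \cite{YYZ}, put $d\nu_\gamma:=t^{\gamma-1}\,dt\,dx$ on $\R^2\times(0,\infty)$ and
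\[
\mathcal M^\Omega f(x,t):=\sup_{t\le r<2t}\frac1{r^{1+a}}\int_{\rho(y)<r}|\Omega(y)||f(x-y)|\,dy .
\]

\begin{theorem}\label{lifted}
Let $a>1$ and $\gamma>0$. For all $\Omega\in L\log\log L(\mathbb S^1)$ and $f\in L^1(\R^2)$,
\[
\sup_{\lambda>0}\lambda\,\nu_\gamma(\{(x,t):\mathcal M^\Omega f(x,t)>\lambda t^\gamma\})\lesssim[\Omega]\,\|f\|_1 .
\]
If $\Phi$ is as in Theorem \ref{main} and \eqref{Phi} fails, then there is $\Omega\in L^1(\mathbb S^1)$ with $\int\Phi(|\Omega|)\,d\sigma<\infty$ for which the left-hand side is not bounded by any multiple of $\|f\|_1$.
\end{theorem}

\begin{proof}
Let $\omega$ be an $N$-profile, $f\ge0$, $\lambda>0$ and $\Lambda\ge2$. We first show that $\mu_j*f\le C\lambda2^{j\gamma}+U_j$ outside a set $E^j$, where
\begin{equation}\label{liftmodel}
\sum_j2^{j\gamma}|E^j|\lesssim\frac{\|f\|_1}{\Lambda\lambda},\qquad\sum_j\|U_j\|_1\lesssim\log(N\Lambda)\|f\|_1 .
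\end{equation}
Assume $\Lambda\lambda=1$, apply Lemma \ref{stop}, and let $E^j:=\bigcup_{k\ge j}E_k$. The first bound holds because $\gamma>0$. Outside $E^j$ we have $\mu_j*f=\sum_{l\ge1}A_jm_{j-l}$. Put the terms with $l\le K:=C\log(N\Lambda)$ into $U_j$. For $l>K$, Lemma \ref{key} and the inequality $|G_2|\le1+G_2^2$ give
\[
A_jm_{j-l}\le C2^{(j-l)\gamma}+G_{j,l},\qquad\|G_{j,l}\|_1\lesssim N^42^{-l/44}\|m_{j-l}\|_1 .
\]
Summing over $l>K$ proves \eqref{liftmodel}.

Apply this to the term $(q,k,i)$ of \eqref{dom}, with $\lambda2^{q\gamma}$ in place of $\lambda$ and with $\Lambda=2^{q+q_0}\Lambda_{k,i}$. By \eqref{coef}, for $2^j\le t<2^{j+1}$ we get $\mathcal M^\Omega f(\cdot,t)\le C[\Omega]\lambda2^{j\gamma}+V_j$ outside a set $X^j$, where
\[
\sum_j2^{j\gamma}|X^j|\lesssim\|f\|_1/\lambda,\qquad\sum_j\|V_j\|_1\lesssim[\Omega]\|f\|_1 .
\]
Chebyshev's inequality now gives the estimate.

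Conversely, Lemma \ref{lower} gives $\mathcal M^{\Omega^\eta}f(x,t)\gtrsim\eta t^\gamma$ on the sets $X_R\times[CR,2CR)$. These are disjoint, and each has $\nu_\gamma$-measure $\gtrsim1$. So the best constant for $\Omega^\eta$ is $\gtrsim\eta\log\log(1/\eta)$, and the kernel constructed for Theorem \ref{main}(ii) is again a counterexample.
\end{proof}

\subsection{An Endpoint Estimate for Integrable Kernels}

Seeger, Tao and Wright \cite{STW} proved a weak type $L\log\log L$ inequality for the maximal function along a single curve $(t,t^a)$. The next theorem extends it to superpositions of such curves.

\begin{theorem}\label{orlicz}
Let $a>1$, and let $\Omega\in L^1(\mathbb S^1)$ vanish near the coordinate axes. Then there is a constant $C_\Omega$ such that, for all measurable $f$ and all $\lambda>0$,
\[
|\{M^\Omega f>\lambda\}|\le C_\Omega\int_{\R^2}\frac{|f|}\lambda\log\log\Bigl(e^e+\frac{|f|}\lambda\Bigr)dx .
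\]
\end{theorem}

\begin{proof}
Only finitely many of the sectors used in \eqref{dom} meet the support of $\Omega$. So it suffices to show that $|\{M_\omega f>C\}|\lesssim\int f\log\log(e^e+f)$ for $f\ge0$ and any $\omega\ge0$ with $\int_1^2\omega\le1$.

For $i\ge1$, let $f_i$ be the part of $f$ where $2^{2^{i-1}}<f\le2^{2^i}$. The rest of $f$ contributes $O(1)$ to $M_\omega f$. Put $N_i:=2^{i+2}$, and let $\omega_i$ be the conditional expectation of $\omega$ on the dyadic intervals of length $2^{-N_i}$. It is an $N_i$-profile. Since \eqref{decay} uses only $\int\omega\le1$,
\[
\bigl|\widehat{\mu_0^\omega}(\xi)-\widehat{\mu_0^{\omega_i}}(\xi)\bigr|\lesssim\min\{2^{-N_i}|\xi|,|\xi|^{-1/2}\}.
\]
By Plancherel's theorem, $V_i:=\sup_j|(\mu_j^\omega-\mu_j^{\omega_i})*f_i|$ satisfies
\[
\|V_i\|_2^2\lesssim2^{-2N_i/3}\|f_i\|_2^2\lesssim2^{-i}\|f_i\|_1 .
\]
Apply Proposition \ref{model} to $\omega_i$ and $f_i$, with $\lambda=2^{-i}$ and $\Lambda=2^i$. Outside a set of measure $\lesssim\|f_i\|_1$, we obtain
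\[
M_\omega f_i\le C2^{-i}+U_i+2^iV_i^2,\qquad\|U_i\|_1\lesssim i\|f_i\|_1 .
\]
Summing over $i$ gives $|\{M_\omega f>C\}|\lesssim\sum_ii\|f_i\|_1\lesssim\int f\log\log(e^e+f)$.
\end{proof}

\end{document}
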